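# A short proof that the twisted $L^2$-Euler characteristic is the Thurston norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl and Lück identified the twisted $L^2$-Euler characteristic of a 3-manifold with its Thurston norm, using the virtual fibering theorem and the Atiyah conjecture. We give a short proof that uses neither. For nonzero classes it does not use geometrization either. The proof applies one counting argument in finite cyclic covers at each step of a sutured hierarchy.

## 1. Introduction

A 3-manifold $M$ is *admissible* if it is compact, connected, orientable and irreducible, has empty or toroidal boundary, and has infinite fundamental group. For a surface $S$ with components $S_i$, put $\chi_-(S)=\sum_i\max(0,-\chi(S_i))$. The *Thurston norm* $x_M(\phi)$ of $\phi\in H^1(M;\mathbb Z)$ is the least value of $\chi_-$ on a properly embedded oriented surface dual to $\phi$. It is a seminorm [Th].

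We reprove the main theorem of Friedl and Lück. The twisted invariants are recalled in Section 2.

**Theorem A** ([FL, Theorem 0.2]). *Let $M\ne S^1\times D^2$ be admissible and let $\phi\in H^1(M;\mathbb Z)$. Then $\widetilde M$ is $\phi$-$L^2$-finite and*
$$-\chi^{(2)}(M;\mathrm{id},\phi)=x_M(\phi).$$
*More precisely, the first $\phi$-twisted $L^2$-Betti number equals $x_M(\phi)$ and the others vanish.*

**Previous proofs.** The proof in [FL] uses geometrization and the virtual fibering theorem of Agol, Wise, Przytycki–Wise and Liu. To pass from fibered classes to their limits, it uses Linnell's work on the Atiyah conjecture, Dieudonné determinants and noncommutative Newton polytopes. Closed graph manifolds need a separate computation.

The simplest earlier proof I know is Herrmann's [He]. He deduces the theorem from the vanishing of the relative $L^2$-Betti numbers of taut sutured manifolds, which he proves using virtual fibering and the Lück–Schick approximation theorem. Later work on $L^2$-torsion and sutured decompositions [BFH, Du] takes this vanishing theorem as an input.

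**What is new.** Lemma 1 below shows that relative $L^2$-acyclicity survives when a manifold is glued back together along a surface. A product is relatively acyclic, and Gabai showed in 1983 that the complement of a norm-minimizing surface can be cut down to a product. Theorem A then follows by excision.

For $\phi\neq0$, the proof needs only the formal properties of von Neumann dimension, classical 3-manifold topology, and Gabai's hierarchy theorem. That theorem is purely topological. Both earlier proofs already depend on it, through the multiplicativity of the Thurston norm in finite covers [Ga1, Corollary 6.13]. So the machinery listed above is removed and no new machinery replaces it.

For $\phi=0$, Theorem A says only that the ordinary $L^2$-Betti numbers of $M$ vanish. Our argument proves this too when $H^1(M;\mathbb Z)\ne0$. For rational homology spheres we quote it from Lott and Lück [LL], as [FL] does.

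The proof occupies Sections 2–5. Section 6 is a supplement: it proves the companion result [FL, Theorem 0.3] by the same method, and removes its Atiyah hypothesis.

**Credit.** The counting argument adapts Lück's proof that mapping tori are $L^2$-acyclic [Lü1]. The reduction to sutured manifolds is Herrmann's. He also proved the case of Lemma 1 in which the cut manifold is a product and the coefficient group is $\mathbb Z$. Induction along a sutured hierarchy is Gabai's method, familiar also from sutured Floer homology [Ju].

## 2. $L^2$-Betti numbers

Fix a compact connected oriented 3-manifold $M$ and a homomorphism $\mu\colon\pi_1M\to G$, with associated $G$-cover $\overline M$. For Theorem A, take $G=\pi_1M$ and $\mu=\mathrm{id}$.

Every space below comes with an evident map to $M$. For a CW pair $(X,Y)$, let $(\overline X,\overline Y)$ be the pulled-back $G$-cover, and put
$$H_n(X,Y)=H_n\big(\mathcal N(G)\otimes_{\mathbb ZG}C_*(\overline X,\overline Y)\big),$$
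$$b_n(X,Y)=\dim_{\mathcal N(G)}H_n(X,Y),\qquad b(X,Y)=\sum_n b_n(X,Y).$$
Here $\mathcal N(G)$ is the group von Neumann algebra. Call $(X,Y)$ *acyclic* if $b(X,Y)=0$.

This is homology with local coefficients. It satisfies homotopy invariance and excision, has the usual exact sequences, and commutes with increasing unions. We use three standard facts from [Lü2, Theorems 1.35, 6.7, 6.29, 6.54].

**(L1) Additivity.** Dimension is additive in exact sequences, and a directed colimit of zero-dimensional modules is zero-dimensional. In particular,
$$b(X,Z)\le b(X,Y)+b(Y,Z)\quad\text{for } Z\subset Y\subset X.$$
Also $b(X,Y)$ is at most the number of cells of $X$ outside $Y$, and $\sum(-1)^nb_n(X)=\chi(X)$ for finite $X$.

**(L2) Multiplicativity.** Let $X'\to X$ be a $d$-sheeted cover, not necessarily connected, and let $Y'$ be the preimage of $Y$. Suppose that every loop in $X$ with trivial image in $G$ has trivial monodromy. Then $b_n(X',Y')=d\,b_n(X,Y)$.

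Indeed, we may assume $X$ and $X'$ connected. Their fundamental groups have images $H\ge H'$ in $G$ with $[H:H']=d$, and the $H$-cover of $X$ is the $H'$-cover of $X'$. Induction to $G$ preserves the Betti numbers, and restriction from $H$ to $H'$ multiplies them by $d$.

**(L3) Surfaces.** A connected $X$ has $b_0(X)=0$ exactly when $\pi_1X$ has infinite image in $G$. If this holds for each component of a compact oriented surface $S$, then also $b_2(S)=0$, and so $b_1(S)=-\chi(S)$.

**The twisted invariants.** For $\phi\in H^1(M;\mathbb Z)$, let $M_\phi\to M$ be the associated $\mathbb Z$-cover. It is disconnected unless $\phi$ is primitive.

When $\phi$ comes from a homomorphism $G\to\mathbb Z$, Friedl and Lück define the twisted $L^2$-Betti numbers using $C_*(\overline M)\otimes_{\mathbb Z}\mathbb Z[\mathbb Z]$ with the diagonal $G$-action. This is the chain complex of $\overline M\times\mathbb Z$, which is the pulled-back $G$-cover of $M_\phi$. So the twisted Betti numbers are the numbers $b_n(M_\phi)$. Being *$\phi$-$L^2$-finite* means $b(M_\phi)<\infty$, and then
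$$\chi^{(2)}(M;\mu,\phi)=\sum_n(-1)^n\,b_n(M_\phi).$$

## 3. Two gluing lemmas

Let $S$ be a properly embedded oriented surface in a compact oriented 3-manifold $N$. Neither needs to be connected. Write $N|S$ for $N$ cut open along $S$. Its boundary contains two copies of $S$: the normal vector points inward along $S_-$ and outward along $S_+$. If $R\subset\partial N$ is a compact subsurface, possibly empty, with $\partial R$ transverse to $\partial S$, write $R|S$ for its preimage in $N|S$.

**Lemma 1.** *Suppose that every loop in $N$ with trivial image in $G$ has algebraic intersection number zero with $S$. If $\big(N|S,\,(R|S)\cup S_-\big)$ is acyclic, then so is $(N,R)$. The same holds with $S_+$ in place of $S_-$.*

The hypothesis on loops is automatic if the fundamental group of each component of $N$ injects into $G$.

*Proof.* For $d\ge2$, take copies $P_1,\dots,P_d$ of $N|S$. Glue $S_+\subset P_j$ to $S_-\subset P_{j+1}$, with indices modulo $d$. The result is a $d$-sheeted cover of $N$. Its monodromy is the intersection number with $S$ modulo $d$, so (L2) applies.

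Let $X_0$ be the preimage of $R$, and let $X_j=X_{j-1}\cup P_j$. Then $X_d$ is the whole cover. Under the identification $P_j=N|S$, which respects the maps to $M$,
$$P_j\cap X_{j-1}=\begin{cases}R|S,& j=1,\\ (R|S)\cup S_-,&1<j<d,\\ (R|S)\cup S_-\cup S_+,& j=d.\end{cases}$$
By excision, $(X_j,X_{j-1})$ is acyclic for $1<j<d$. Hence (L2) and (L1) give
$$d\cdot b(N,R)=b(X_d,X_0)\le b\big(N|S,\,R|S\big)+b\big(N|S,\,(R|S)\cup S_-\cup S_+\big).$$
The right side is finite and independent of $d$, so $b(N,R)=0$. Reversing the orientation of $S$ gives the last assertion. ∎

**Lemma 2.** *Let $S\subset M$ be dual to $\phi$. If $(M|S,S_-)$ and $(M|S,S_+)$ are acyclic, then $b_n(M_\phi)=b_n(S)$ for all $n$.*

*Proof.* The cover $M_\phi$ is a bi-infinite chain of copies of $M|S$, glued along copies of $S$. Start from one copy of $S$, and add the copies of $M|S$ one at a time, alternately on the right and on the left. Each is attached along its $S_-$ or its $S_+$. By excision and (L1), every finite stage is acyclic relative to $S$, and hence so is the union $M_\phi$. Now use the exact sequence of $(M_\phi,S)$. ∎

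## 4. Taut sutured manifolds are acyclic

We recall Gabai's definitions from [Ga1], as corrected in [Ga2, Correction 0.3].

A *sutured manifold* is a compact oriented 3-manifold $N$ with a decomposition $\partial N=R_-\cup\gamma\cup R_+$. The surfaces $R_-$ and $R_+$ are disjoint, and are cooriented inward and outward respectively. The rest, $\gamma$, is a disjoint union of tori and of annuli joining $R_-$ to $R_+$.

The sutured manifold is *taut* if $N$ is irreducible and $R_-\cup R_+$ is incompressible, has no sphere components, and minimizes $\chi_-$ in its class in $H_2(N,\gamma;\mathbb Z)$. It is a *product* if $(N,R_-,R_+)\cong(F\times[0,1],F\times0,F\times1)$ for a compact surface $F$.

A *decomposing surface* is a properly embedded oriented surface $S$ that meets each component of $\gamma$ in essential arcs or in coherently oriented essential circles. Circles in an annulus must be oriented like $\partial R_\pm$. One also requires:

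$(*)$ No component of $\partial S$ bounds a disc in $R_\pm$, and no component of $S$ is a disc with boundary in $R_\pm$.

*Decomposing* along $S$ gives a sutured manifold $N'=N|S$. The surface $R'_\pm$ is $(R_\pm|S)\cup S_\pm$, with a thin collar of part of its boundary removed to make room for the new annuli. In particular,
$$R'_\pm\hookrightarrow (R_\pm|S)\cup S_\pm\quad\text{is a homotopy equivalence.}\tag{1}$$

**Gabai's hierarchy theorem** ([Ga1, Theorems 3.13 and 4.2]). *A connected taut sutured manifold with nonempty boundary can be turned into a product by finitely many decompositions, with every intermediate sutured manifold taut.*

The surfaces in such a hierarchy are incompressible. This is standard, but we check it. Let $N'=N|S$ be taut, and let $D$ be a disc in the interior of $N$ with $D\cap S=\partial D$. After cutting, $\partial D$ lies in $S_+$, say, and so bounds a disc $E$ in the interior of $R'_+$.

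The pieces of $R'_+$ coming from $S$ and from $R_+$ meet along arcs and circles disjoint from $\partial E$. The arcs end on $\partial R'_+$, so they miss $E$. An innermost circle in $E$ would violate $(*)$. Thus $E\subset S_+$, and $S$ is incompressible. By the loop theorem and van Kampen's theorem, each component of $N'$ is therefore $\pi_1$-injective in $N$.

**Proposition 3.** *Let $N$ be a taut sutured manifold without closed components. Suppose that the fundamental group of each component injects into $G$. Then $(N,R_-)$ and $(N,R_+)$ are acyclic.*

*Proof.* Apply Gabai's theorem to each component. By the preceding paragraph, the fundamental group of every component of every term of the hierarchy injects into $G$. The conclusion holds for the last term, since a product deformation retracts to either end. By (1) and Lemma 1, it passes from each term to the preceding one. ∎

## 5. Proof of Theorem A

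We begin with the usual choice of surface.

**Lemma 4.** *Let $M\neq S^1\times D^2$ be admissible and let $\phi\ne0$. There is an incompressible surface $S$ dual to $\phi$, with no sphere, disc or separating components, such that $-\chi(S)=x_M(\phi)$ and $M|S$ is a taut sutured manifold with $R_\pm=S_\pm$.*

*Proof.* Since $M$ is irreducible and not a solid torus, its boundary tori are incompressible. So all spheres and properly embedded discs in $M$ are null-homologous.

Among surfaces dual to $\phi$ with $\chi_-=x_M(\phi)$, take one with the fewest boundary circles. Compress it until it is incompressible, and then discard null-homologous unions of components until none remain. Neither operation increases $\chi_-$ or the number of boundary circles. The resulting surface $S$ has no sphere, disc or separating components, and $-\chi(S)=x_M(\phi)$.

On each boundary torus, the circles of $\partial S$ are essential and coherently oriented. Otherwise we could cap off an innermost inessential circle, or join two adjacent oppositely oriented circles by an annulus. That would remove boundary circles without increasing $\chi_-$. Hence $M|S$ is sutured, with $R_\pm=S_\pm$ and $\gamma=\partial M|S$.

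Because $S$ is incompressible, $M|S$ is irreducible and $R_\pm$ are incompressible. A surface in $(M|S,\gamma)$ homologous to $R_-\cup R_+$ is a surface in $M$ dual to $2\phi$. Its $\chi_-$ is therefore at least $2x_M(\phi)=\chi_-(R_-\cup R_+)$. So $M|S$ is taut. ∎

*Proof of Theorem A.* Take $\mu=\mathrm{id}$. Suppose first that $\phi\ne0$, and take $S$ from Lemma 4. Since $S$ is incompressible, the components of $S$ and of $M|S$ are $\pi_1$-injective in $M$. By Proposition 3, both pairs $(M|S,S_\pm)$ are acyclic. Lemma 2 and (L3) give
$$b_n(M_\phi)=b_n(S)=\begin{cases}-\chi(S)=x_M(\phi),&n=1,\\0,&n\ne1.\end{cases}$$

If $\phi=0$, then $M_\phi$ is a disjoint union of copies of $M$, so we must show that $M$ is acyclic. If $H^1(M;\mathbb Z)\ne0$, take $S$ as above for some nonzero class, and apply Lemma 1 with $N=M$ and $R=\emptyset$. Otherwise, use the fact that the ordinary $L^2$-Betti numbers of an admissible 3-manifold vanish ([LL, Theorem 0.1], together with geometrization). ∎

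## 6. Supplement: other coefficient groups

Friedl and Lück prove the following for torsion-free groups $G$ satisfying the Atiyah conjecture [FL, Theorem 0.3]. We need no hypothesis on $G$. Virtual fibering is still used here, to supply the group $\Gamma$.

**Theorem B.** *Let $M\neq S^1\times D^2$ be admissible and not a closed graph manifold. The projection $\pi_1M\to H_1(M;\mathbb Z)/\mathrm{torsion}$ factors through an epimorphism $\alpha$ onto a virtually abelian group $\Gamma$ with the following property. For every factorization $\pi_1M\xrightarrow{\mu}G\to\Gamma$ of $\alpha$, the cover $\overline M$ is $L^2$-acyclic. For every $\phi\in H^1(M;\mathbb Z)$, regarded as a homomorphism on $G$, it is $\phi$-$L^2$-finite and*
$$-\chi^{(2)}(M;\mu,\phi)=x_M(\phi).$$

We use two results of Thurston [Th]. Fibers minimize $\chi_-$ in their classes, and the fibered classes are the rational points of a finite union of open convex cones in $H^1(M;\mathbb R)$.

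**Proposition 5.** *Let $M\neq S^1\times D^2$ be admissible and fibered, and suppose that every class in $H^1(M;\mathbb Z)$ vanishes on $\ker\mu$. Then $M$ is acyclic. If the integral class $\phi\ne0$ is a limit of fibered classes, then $b(M_\phi)<\infty$ and $\sum(-1)^nb_n(M_\phi)=-x_M(\phi)$.*

*Proof.* Lemma 1, applied to a fiber, shows that $M$ is acyclic. For any properly embedded oriented surface $T$ in an acyclic compact oriented 3-manifold $W$, the Mayer–Vietoris sequence $\cdots\to H_n(T)\to H_n(W|T)\to H_n(W)\to\cdots$ gives
$$b_n(W|T)=b_n(T).\tag{2}$$

If $\phi$ is fibered, apply Lemma 2 to its fiber. Otherwise $H^1(M;\mathbb Z)$ has rank at least two. Take $S$ from Lemma 4. By Lemma 2, it suffices to show that both pairs $(M|S,S_\pm)$ are acyclic.

Every component $S_0$ of $S$ has infinite image in $G$. Otherwise, by (2) and (L3), the connected manifold $M|S_0$ would have finite image too. Every class in $H^1(M;\mathbb Z)$ would then vanish on $M|S_0$ and be a multiple of the dual of $S_0$, contradicting the rank. Thus $b(S)=x_M(\phi)$ by (L3).

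Choose a primitive class $\psi$ in a fibered cone whose closure contains $\phi$. Then $k\phi+\psi$ is fibered for all integers $k\ge0$. Let $F$ be a fiber of $\psi$, isotoped to be transverse to $S$. Let $W\to M$ be the $k$-fold cyclic cover dual to $F$. It is acyclic by (L2).

Let $T\subset W$ be the oriented cut-and-paste sum of the full preimage of $S$ with *one* lift of $F$. The cut-and-paste takes place in a neighborhood of that lift, and changes a number of cells independent of $k$. So (L1) and (L2) give, as $k\to\infty$,
$$b(T)=k\,x_M(\phi)+O(1),\qquad b(W|T,T_\pm)=k\,b(M|S,S_\pm)+O(1).\tag{3}$$

Let $\theta$ be the class dual to $T$. Then $k\theta$ is the pullback of $k\phi+\psi$. Hence $\theta$ is fibered, $W_\theta\cong\Phi\times\mathbb R$, and the fiber $\Phi$ satisfies
$$b(\Phi)\ge-\chi(\Phi)=x_M(k\phi+\psi)\ge k\,x_M(\phi)-x_M(\psi).$$

The composite $T_\pm\subset W|T\subset W_\theta\to\Phi$ has degree one over each component of $\Phi$, because $T_\pm$ separates the positive ends of $\Phi\times\mathbb R$ from the negative ends. By Poincaré–Lefschetz duality, it is surjective on homology with local coefficients. So the image $I$ of $H_*(T_\pm)\to H_*(W|T)$ has dimension at least $b(\Phi)$. The exact sequence of the pair and (2) now give
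$$b(W|T,T_\pm)=b(W|T)+b(T)-2\dim I\le 2b(T)-2b(\Phi).$$
The right side is bounded above independently of $k$. By (3), $b(M|S,S_\pm)=0$. ∎

*Proof of Theorem B.* The virtual fibering theorem gives a finite regular cover $p\colon M'\to M$, with $M'$ fibered, such that every class $p^*\phi$ is a limit of fibered classes. This combines Agol's criterion [Ag] with the work of Agol, Liu, Przytycki–Wise and Wise; see [DFL, Section 10]. The cover $M'$ is admissible and is not a solid torus.

As in [FL], let $K$ be the kernel of $\pi_1M'\to H_1(M';\mathbb Z)/\mathrm{torsion}$. It is normal in $\pi_1M$ and maps trivially to $H_1(M;\mathbb Z)/\mathrm{torsion}$. The quotient $\Gamma=\pi_1M/K$ is virtually abelian. Let $\alpha$ be the quotient map.

If $\alpha$ factors through $\mu$, then $\ker\mu\subset K\subset\pi_1M'$. So Proposition 5 applies to $M'$, and (L2) applies to $M'\to M$ and to $M'_{p^*\phi}\to M_\phi$. Hence $M$ is acyclic, which also settles $\phi=0$. For $\phi\neq0$ we get $b(M_\phi)<\infty$ and
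$$-\chi^{(2)}(M;\mu,\phi)=x_{M'}(p^*\phi)/\deg p.$$
The right side does not depend on $\mu$. Taking $\mu=\mathrm{id}$ and using Theorem A shows that it equals $x_M(\phi)$. ∎
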